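\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hm}[1]{\mathscr{H}^{#1}}
\newcommand{\eh}{\mathfrak{h}}
\newcommand{\rx}{\mathsf{x}}
\newcommand{\ry}{\mathsf{y}}
\newcommand{\rz}{\mathsf{z}}
\newcommand{\ru}{\mathsf{u}}
\newcommand{\rw}{\mathsf{w}}
\newcommand{\rj}{\mathsf{j}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{^{\mathrm{T}}}
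\newcommand{\te}{\tilde{\epsilon}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Entropy and Source Coding Characterize\\ Integer-Dimensional Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Differential entropy, its transformation rule, and the Shannon lower bound are known to extend to singular random variables of integer dimension. It has been unclear whether another definition of entropy could carry this theory to a larger class, for instance to fractal distributions. Here, we prove two converse theorems for arbitrary distributions of finite variance on $\R^M$. First, suppose that R\'enyi's dimensional entropy, the asymptotic $\varepsilon$-entropy, or the constant term of the rate-distortion function exists, and continues to exist after conditioning and bi-Lipschitz mappings. Then the random variable is a mixture of integer-dimensional (rectifiable) ones. Second, the same conclusion holds if additive Gaussian noise is an optimal test channel up to a loss that is summable over scales. This loss is the error in the Shannon lower bound formed with the dimension and the entropy that the source exhibits in Gaussian noise. No density, doubling property, or dimension is assumed. Both rate-distortion criteria are exact: in total variation, each of them defines a dense subset of the mixtures of integer-dimensional distributions.
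\end{abstract}

\section{Introduction}

\subsection{Background and Motivation}

Differential entropy owes much of its usefulness to two facts. It obeys a simple rule under changes of coordinates, and it determines the rate-distortion (RD) function at high resolution through the Shannon lower bound \cite{LZ94,Koch16}. Many sources of interest, however, are singular and have no differential entropy. Koliander, Pichler, Riegler, and Hlawatsch \cite{KPRH} defined an entropy for the $m$-rectifiable random variables, $m\in\{0,\dots,M\}$, and proved a transformation rule and a Shannon lower bound for it. Vigneaux \cite{Vig23} treated mixtures of such variables of different dimensions, which are called \emph{stratified}.

The restriction to integer dimensions enters \cite{KPRH} through the definition. The entropy is the expected negative logarithm of a pointwise density, and by the theorems of Marstrand and Preiss \cite{Preiss87,Mattila} such a density exists only in the rectifiable case. This leaves open whether the restriction belongs to that definition or to information theory itself. R\'enyi's dimensional entropy \cite{Renyi59}, the $\varepsilon$-entropy \cite{PR71}, and the RD function are averages, and an average may converge although the averaged quantity oscillates at every point. For example, the quantization coefficient exists for nonarithmetic self-similar distributions \cite{Poe04}. Whether the averaged entropies are well defined for fractals is left open in \cite[Sec.~II-B]{KPRH}. We are thus led to two questions:
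\begin{itemize}
\item Which random variables have an entropy that survives conditioning and changes of coordinates?
\item For which sources do dimension and entropy determine the RD function through Shannon's formula?
\end{itemize}

\subsection{Contributions}

We show that both questions lead back to the stratified random variables.

For the first question, we allow every definition of entropy that arises from a functional within a bounded distance of the quantized entropy. This includes the three averages just mentioned. Theorem~\ref{th:stable} states that if such an entropy exists for all conditioned bi-Lipschitz images of $\rx$, then $\rx$ is stratified. Hence, none of these definitions yields a theory with a transformation rule that is closed under conditioning and reaches beyond the stratified class.

For the second question, we assign to every source a dimension and an entropy at resolution $r$, and we let $\Delta(r)\geq0$ be the error of the resulting Shannon lower bound. Equivalently, $\Delta(r)$ is the loss of the additive Gaussian test channel with optimal decoding. Theorem~\ref{th:converse}, our central result, states that
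\[
\int_0^1\Delta(r)\,\frac{\mathrm{d}r}{r}<\infty\quad\Longrightarrow\quad\text{$\rx$ is stratified.}
\]
The hypothesis involves one number per scale and does not refer to the geometry of the source. The conclusion provides integer dimensions, tangent planes, and Hausdorff densities. Theorem~\ref{th:dense} gives the opposite implication up to an arbitrarily small change of the distribution in total variation, with no smoothness assumption on the support. The resulting equivalences are collected in Corollary~\ref{cor:main}. We also show that $\Delta$ stays bounded away from zero for regular sources of noninteger dimension, and that $\Delta$ cannot be replaced by $\Delta^p$ with $p>1$.

Our results concern the squared error, and our constants depend on the ambient dimension.

\subsection{Notation}

Random quantities are written in sans serif and sets in calligraphic letters. Unless stated otherwise, $\rx$ is a random variable on $\R^M$ with distribution $\mu$ and $\E|\rx|^2<\infty$, and $\rz$ is an independent standard Gaussian vector. We write $\rx_{\sA}$ for $\rx$ conditioned on $\rx\in\sA$. The open ball with center $x$ and radius $r$ is $\sB_r(x)$, and $\sB_r\triangleq\sB_r(0)$. We write $\Hm{m}$ for the Hausdorff measure, $\nabla$ for gradients and Jacobian matrices, and $P^\perp\triangleq\Id-P$ for an orthogonal projection $P$. Logarithms are natural. The quantized entropy is $H_r(\rx)\triangleq H(\lfloor\rx/r\rfloor)$, and $R(D)$ is the RD function under squared error. The letters $C$ and $c$ denote positive constants that may change from line to line.

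\subsection{Organization of the Paper}

Section~\ref{sec:previous} reviews earlier work and states the geometric theorems that we use. Section~\ref{sec:resolution} introduces entropy at finite resolution. The transformation property is treated in Section~\ref{sec:transformation} and the Shannon lower bound in Section~\ref{sec:slb}. Section~\ref{sec:local} develops the local analysis that proves the central result. The longer proofs are given in the appendices.

\section{Previous Work and Motivation}\label{sec:previous}

\subsection{Entropy and Source Coding for Singular Sources}

A finite measure is \emph{$m$-rectifiable} if it is absolutely continuous with respect to $\Hm{m}|_{\sE}$, where $\sE$ is a countable union of Lipschitz images of subsets of $\R^m$. For $m=0$, this means that the measure is discrete. If $\mu$ is $m$-rectifiable with density $\theta$, the entropy defined in \cite{KPRH} is $\eh^m(\rx)\triangleq-\E[\log\theta(\rx)]$.

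\begin{definition}
The random variable $\rx$ and its distribution $\mu$ are \emph{stratified} if $\mu=\mu_0+\dots+\mu_M$, where each $\mu_m$ is $m$-rectifiable (possibly zero).
\end{definition}

The stratified distributions form a closed set in total variation. Indeed, a limit of a sequence $\mu^{(n)}$ is absolutely continuous with respect to $\sum_n2^{-n}\mu^{(n)}$.

For arbitrary sources, the leading term of the RD function and of the mutual information in Gaussian noise is given by the information dimension \cite{KD94,GS07}. The related MMSE dimension was introduced in \cite{WV11}. Results on the next term assume a geometric structure. Examples are the asymptotic optimality of additive Gaussian noise for continuous sources \cite{LZ94}, the RD bounds of \cite{RKB23} for sources with a subregular reference measure, and the quantization asymptotics of \cite{Aydin25} for rectifiable measures. We argue in the opposite direction and are not aware of an earlier result that deduces rectifiability from the behavior of an entropy or of the RD function.

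\subsection{Criteria for Rectifiability}\label{sec:criteria}

We use two groups of results from geometric measure theory. The first concerns Tolsa's coefficients \cite{Tolsa09},
\[
\alpha^m(x,r)\triangleq\frac{1}{r\mu(\sB_r(x))}\inf_{c\geq0,\,\sL}\ \sup_f\Big|\int f\dd\mu-c\int_{\sL}f\dd\Hm{m}\Big|\leq1.
\]
Here, $\sL$ ranges over affine $m$-planes and $f$ over $1$-Lipschitz functions supported in $\sB_r(x)$.

\begin{theorem}[Azzam, Tolsa, and Toro {\cite[Th.~1]{ATT}}]\label{th:att}
Let $1\leq m\leq M$, and let $\sE$ be a Borel set. Suppose that for all $x\in\sE$,
\[
\int_0^1\alpha^m(x,r)^2\,\frac{\mathrm{d}r}{r}<\infty\qquad\text{and}\qquad\limsup_{r\to0}\frac{\mu(\sB_{2r}(x))}{\mu(\sB_r(x))}<\infty.
\]
Then $\mu|_{\sE}$ is $m$-rectifiable.
\end{theorem}

The doubling condition cannot be omitted \cite[Th.~2]{ATT}. To apply the theorem, we will have to extract the integer $m$, the doubling condition, and the square function bound from the RD function.

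The second group concerns the \emph{decomposability bundle} of Alberti and Marchese \cite{AM16}. This is a Borel assignment of subspaces $\sV(x)\subseteq\R^M$ with the following properties.
\begin{itemize}
\item[(V1)] Every Lipschitz function is differentiable along $\sV(x)$ at $\mu$-almost every $x$ \cite[Th.~1.1]{AM16}.
\item[(V2)] Let $e$ be a unit vector and $0<\vartheta<\pi/2$. Suppose that for all $x$ in a Borel set $\sE$, every nonzero vector of $\sV(x)$ makes an angle larger than $\vartheta$ with $e$. Then $\sE$ contains compact sets $\sK$, with $\mu(\sE\setminus\sK)$ arbitrarily small, that have the following property. For each $\eta>0$, there is a smooth $f\colon\R^M\to[0,\eta]$ such that $0\leq\partial_ef\leq1$, $\partial_ef=1$ on $\sK$, and the component of $\nabla f$ orthogonal to $e$ has norm at most $\cot\vartheta$ \cite[Lems.~4.12 and~7.5]{AM16}.
\end{itemize}
We combine these with the theorem of De Philippis and Rindler \cite[Th.~1.14]{DPR}: if every Lipschitz function on $\R^k$ is differentiable $\nu$-almost everywhere, then the measure $\nu$ is absolutely continuous. The closest geometric relative of our first theorem is due to Bate \cite{Bate20}, who characterizes rectifiable sets by the Hausdorff measure of their typical Lipschitz images; see also \cite{BW25}.

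\section{Entropy at Finite Resolution}\label{sec:resolution}

\subsection{Definitions}

For $r>0$, let $\ry_r\triangleq\rx+r\rz$ and $a_r(y)\triangleq\E[\rx\,|\,\ry_r=y]$. We define
\[
I(r)\triangleq I(\rx;\ry_r),\qquad d(r)\triangleq\frac{\E|\rx-a_r(\ry_r)|^2}{r^2},\qquad F(r)\triangleq\inf_{D>0}\Big(R(D)+\frac{D}{2r^2}\Big).
\]
We write $I(\rx,r)$ and $F(\rx,r)$ when the source has to be specified. By convexity, $F$ determines the RD function:
\begin{equation}\label{eq:legendre}
R(D)=\sup_{r>0}\Big(F(r)-\frac{D}{2r^2}\Big).
\end{equation}
We will use the standard bounds \cite{Csiszar74}
\begin{equation}\label{eq:dual}
\E[\log h(\rx)]\;\leq\;F(r)\;\leq\;-\E\Big[\log\int e^{-|\rx-\xi|^2/(2r^2)}\dd\nu(\xi)\Big].
\end{equation}
They hold for every probability measure $\nu$ and every function $h>0$ with $\sup_\xi\E[h(\rx)e^{-|\rx-\xi|^2/(2r^2)}]\leq1$.

\begin{lemma}\label{lem:basic}
We have $0\leq d(r)\leq M$, $d(r)=-rI'(r)$, and $I(r)\leq F(r)\leq I(r)+d(r)/2$.
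\end{lemma}
\begin{IEEEproof}
The estimator $\ry_r$ gives $d(r)\leq M$. The identity is the I-MMSE relation \cite{GSV05}. Let $\hat\rx$ be any reproduction, with $\rz$ independent of $(\rx,\hat\rx)$. Then
\begin{equation}\label{eq:IleF}
I(\rx;\ry_r)\leq I(\rx;\hat\rx)+I(\rx;\ry_r\,|\,\hat\rx)\leq I(\rx;\hat\rx)+\frac{\E|\rx-\hat\rx|^2}{2r^2},
\end{equation}
which gives $I\leq F$. The reproduction $a_r(\ry_r)$ gives the last inequality.
\end{IEEEproof}

\begin{definition}
A \emph{resolution functional} $G$ assigns a number $G(\rx,r)$ to each $r\in(0,1]$ and each $\rx$ of finite variance on any $\R^n$, such that $|G(\rx,r)-H_r(\rx)|\leq C_n$ with $C_n$ independent of $\rx$ and $r$. We say that $\rx$ \emph{has a $G$-entropy} if, for some real $d$, the expression $G(\rx,r)+d\log r$ has a finite limit as $r\to0$.
\end{definition}

The choice $G=H_r$ gives R\'enyi's dimensional entropy, with a continuous mesh parameter. The $\varepsilon$-entropy with $\varepsilon=r$ is a resolution functional, because a set of diameter $r$ meets boundedly many cubes of side $r$, and each cube is a union of boundedly many such sets.

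The quantities $R(r^2)$, $I(r)$, and $F(r)$ are resolution functionals as well. The upper bounds follow by quantizing and from Lemma~\ref{lem:basic}. For the lower bounds, note that $\E|\rx-\hat\rx|^2\leq nr^2$ implies $H(\lfloor\rx/r\rfloor\,|\,\hat\rx)\leq H(\lfloor\rx/r\rfloor-\lfloor\hat\rx/r\rfloor)\leq C_n$.

\subsection{Relation to the Entropy of Rectifiable Random Variables}

The next two lemmas are routine. They show that the $I$- and $F$-entropies extend the entropy of \cite{KPRH}.

\begin{lemma}\label{lem:mixture}
Let $\rj$ be a function of $\rx$ with finitely many values $j$, taken with probabilities $p_j$. Let $\rx_j$ denote $\rx$ conditioned on $\rj=j$. For $G\in\{I,F\}$,
\[
0\leq H(\rj)+\sum_jp_jG(\rx_j,r)-G(\rx,r)=o(1)\qquad(r\to0).
\]
The error is $O(r)$ if the $\rx_j$ are carried by disjoint compact sets.
\end{lemma}
\begin{IEEEproof}
For every $\hat\rx$, we have $I(\rx;\hat\rx)=H(\rj)-H(\rj\,|\,\hat\rx)+I(\rx;\hat\rx\,|\,\rj)$. This gives the left inequality. For the other direction, take $\hat\rx=\ry_r$ if $G=I$, and a reproduction that attains $F(r)$ to within $r$ if $G=F$. Since $F(r)\leq M\log(1/r)+O(1)$, we have $\E|\rx-\hat\rx|^2=O(r^2\log(1/r))$ in both cases. For disjoint compact sets, $\rj$ can be recovered from $\hat\rx$ with an error probability of the same order. Fano's inequality then gives $H(\rj\,|\,\hat\rx)=O(r)$. In general, we approximate the level sets of $\rj$ from inside by compact sets and obtain $H(\rj\,|\,\hat\rx)=o(1)$.
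\end{IEEEproof}

We call an $m$-rectifiable distribution \emph{tame} if, for some $C$, it satisfies $\mu(\sB_r(x))\leq Cr^m$ for all $x$ and $r$, and its support can be covered by $Cr^{-m}$ balls of radius $r$ for all $r\leq1$. Tameness is preserved by conditioning and by bi-Lipschitz embeddings.

\begin{lemma}\label{lem:tame}
If $\rx$ is $m$-rectifiable and tame, then $\eh^m(\rx)$ is finite and
\[
\lim_{r\to0}\Big(I(r)+\frac m2\log(2\pi er^2)\Big)=\lim_{r\to0}\Big(F(r)+\frac m2\log(2\pi r^2)\Big)=\eh^m(\rx).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:tame}.
\end{IEEEproof}

\section{Transformation Property}\label{sec:transformation}

Before an entropy can obey a transformation rule, it has to exist for the transformed variable. We ask for nothing more than this.

\begin{definition}
The random variable $\rx$ is \emph{$G$-stable} if $\phi(\rx_{\sA})$ has a $G$-entropy for every Borel set $\sA$ with $\mu(\sA)>0$ and every bi-Lipschitz embedding $\phi\colon\R^M\to\R^{2M}$. The dimension may depend on $\sA$.
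\end{definition}

\begin{theorem}\label{th:stable}
Let $G$ be any resolution functional. Every $G$-stable random variable is stratified.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:stable}.
\end{IEEEproof}

The idea is to stretch the directions transverse to $\sV(x)$ by a large factor at some scales and not at others. If the information dimension exceeds $\dim\sV(x)$, this makes the entropy oscillate by more than any choice of $G$ can conceal.

\section{Shannon Lower Bound}\label{sec:slb}

\subsection{The Defect of a Source}

Lemma~\ref{lem:tame} suggests reading off a dimension and an entropy from the tangent to $I$, regarded as a function of $\log r$. At resolution $r$, the dimension is then $d(r)$, and the entropy is
\[
\eh(r)\triangleq I(r)+\frac{d(r)}{2}\log(2\pi er^2).
\]
For a continuous source on $\R^d$ with differential entropy $h$, the Shannon lower bound in parametric form reads $R(D)\geq h-sD-\frac d2\log(\pi/s)$. We can now write this inequality for an arbitrary source.

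\begin{definition}
The \emph{defect} $\Delta(r)$ is the smallest number such that, with $s=1/(2r^2)$,
\[
R(D)\geq\eh(r)-sD-\frac{d(r)}{2}\log\frac{\pi}{s}-\Delta(r)\qquad\text{for all }D>0.
\]
The \emph{total defect} is $\int_0^1\Delta(r)\dd r/r$.
\end{definition}

Explicitly, and by Lemma~\ref{lem:basic},
\begin{equation}\label{eq:defect}
\Delta(r)=I(r)+\frac{d(r)}{2}-F(r)\in\Big[0,\frac{d(r)}{2}\Big].
\end{equation}
Thus, $\Delta(r)$ is the amount by which the test channel $\rx\to\ry_r\to a_r(\ry_r)$ misses the optimal value of rate plus $s$ times distortion.

\subsection{Characterization of Stratified Random Variables}

\begin{theorem}\label{th:converse}
Every random variable with finite total defect is stratified.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proofconverse}.
\end{IEEEproof}

\begin{theorem}\label{th:dense}
Every stratified distribution is a limit in total variation of compactly supported distributions with finite total defect.
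\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:dense}.
\end{IEEEproof}

Theorem~\ref{th:dense} cannot be reduced to smooth supports, because a rectifiable measure may vanish on every $C^2$ manifold of its dimension. The theorem does not assert that every stratified variable itself has finite total defect.

\begin{corollary}\label{cor:main}
Let $G$ be one of the functionals $I(r)$, $F(r)$, and $R(r^2)$. For an arbitrary probability distribution $\mu$ on $\R^M$, the following are equivalent:
\begin{enumerate}
\item $\mu$ is stratified.
\item $\mu$ is a limit in total variation of distributions with finite total defect.
\item $\mu$ is a limit in total variation of $G$-stable distributions.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Each of 2) and 3) implies 1), by Theorems~\ref{th:converse} and~\ref{th:stable} and because the stratified distributions form a closed set. By Theorem~\ref{th:dense}, 1) implies 2).

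Finally, let $\mu$ be stratified. Up to arbitrarily small mass, $\mu$ is carried by finitely many disjoint compact subsets of Lipschitz graphs, on each of which it has a bounded Hausdorff density. The resulting finite mixture of tame distributions is $I$-stable and $F$-stable by Lemmas~\ref{lem:mixture} and~\ref{lem:tame}. By \eqref{eq:legendre}, it is also stable for $R(r^2)$.
\end{IEEEproof}

\subsection{Sources of Noninteger Dimension}

For regular fractals, such as the Cantor distribution, the defect does not even tend to zero.

\begin{theorem}\label{th:gap}
Let $d\in(0,M)$ be a noninteger. Suppose that on a set of positive probability,
\[
0<\liminf_{r\to0}\frac{\mu(\sB_r(x))}{r^d}\leq\limsup_{r\to0}\frac{\mu(\sB_r(x))}{r^d}<\infty.
\]
Then $\liminf_{r\to0}\Delta(r)>0$. If, in addition, $I(r)+\frac d2\log(2\pi er^2)$ has a finite limit $\eh$, then
\[
\limsup_{D\to0}\Big(R(D)-\eh+\frac d2\log\frac{2\pi eD}{d}\Big)<0.
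\]
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proofconverse}.
\end{IEEEproof}

Such a source is therefore strictly easier to compress than Shannon's formula predicts.

\subsection{Example: Sparse Digits}

The summability condition in Theorem~\ref{th:converse} is sharp up to a doubly logarithmic factor. Let $\rx=\sum_{j\geq1}\mathsf{b}_j4^{-j}$ with independent $\mathsf{b}_j\in\{0,1\}$ and $\Pr\{\mathsf{b}_j=1\}=1/(j+1)$. This distribution has no atoms and is carried by a Lebesgue null set, so it is not stratified.

We estimate $\rx$ by rounding $\ry_r$ to $4^{-l}\mathbb{Z}$, and we put $\lambda=4^{-l}/r$. If $|\rz|<\lambda/6$, the error is $\sum_{j>l}\mathsf{b}_j4^{-j}$, whose second moment is at most $16^{-l}/l$. Otherwise, the error is at most $4r|\rz|$. Hence,
\[
d(r)\leq\lambda^2/l+16\,\E[\rz^2;\,|\rz|\geq\lambda/6].
\]
Choose $l$ such that $\lambda^2/\log\log(1/r)\in[100,1600)$. By \eqref{eq:defect},
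\[
\Delta(r)=O\Big(\frac{\log\log(1/r)}{\log(1/r)}\Big).
\]
In particular, $\int_0^1\Delta(r)^p\dd r/r<\infty$ for every $p>1$.

\section{Local Structure of Sources with Small Defect}\label{sec:local}

\subsection{Localizing the Defect}

Let $p_r$ be the density of $\ry_r$. We recall the standard identities (see, e.g., \cite{HN71})
\begin{equation}\label{eq:tweedie}
v_r(y)\triangleq\frac{a_r(y)-y}{r}=r\nabla\log p_r(y)=-\E[\rz\,|\,\ry_r=y],\qquad\nabla a_r(y)=\frac{\operatorname{Cov}(\rx\,|\,\ry_r=y)}{r^2}.
\end{equation}
Let $\gamma_{x,r}$ be the density of $x+r\rz$. One step of Blahut's algorithm \cite{Blahut72} replaces it by
\[
\pi_{x,r}(y)\triangleq\frac{p_r(y)\,e^{-|x-a_r(y)|^2/(2r^2)}}{Z_r(x)},
\]
where $Z_r(x)$ normalizes the density. We put
\[
\psi_{x,r}\triangleq\log\frac{\pi_{x,r}}{\gamma_{x,r}},\qquad\delta_r(x)\triangleq-\int\psi_{x,r}\,\gamma_{x,r}\dd y\geq0.
\]

\begin{lemma}\label{lem:blahut}
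We have $\E[\delta_r(\rx)]\leq\Delta(r)$ and $\int\min\{\psi_{x,r}^2,1\}\gamma_{x,r}\dd y\leq e\,\delta_r(x)$. Moreover, for all $x,x',y,y'$,
\begin{equation}\label{eq:rectangle}
\frac1r\langle x'-x,\,v_r(y)-v_r(y')\rangle=\psi_{x',r}(y)-\psi_{x',r}(y')-\psi_{x,r}(y)+\psi_{x,r}(y').
\end{equation}
\end{lemma}
\begin{IEEEproof}
By definition, $\E[\delta_r(\rx)]=I(r)+d(r)/2+\E[\log Z_r(\rx)]$. By \eqref{eq:dual}, $\E[\log Z_r(\rx)]\leq-F(r)$. This gives the first claim. The second follows from $\delta_r(x)=\int(e^{\psi}-1-\psi)\gamma_{x,r}\dd y$ with $\psi=\psi_{x,r}$, and from $e^t-1-t\geq\min\{t^2,1\}/e$. Finally, $\psi_{x,r}(y)-\langle x,v_r(y)\rangle/r$ is the sum of a function of $x$ and a function of $y$.
\end{IEEEproof}

Identity \eqref{eq:rectangle} is the source of the integer dimension. When the defect is small, it says that $\Id-\nabla a_r$ nearly annihilates differences of nearby points of the support. By \eqref{eq:tweedie}, the columns of $\nabla a_r$ are averages of such differences. Thus, $\nabla a_r$ is nearly a projection.

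\subsection{Local Estimates}

From now on, centers of balls lie in the support of $\mu$, and $q\triangleq1.1$. For $f\geq0$, define
\[
\Av_rf(x)\triangleq\frac{1}{\mu(\sB_r(x))}\int e^{-|x'-x|/(2r)}f(x')\dd\mu(x').
\]
Then, with $C$ depending only on $M$,
\begin{equation}\label{eq:average}
\int\Av_rf\dd\mu\leq C\int f\dd\mu.
\end{equation}
To see this, partition $\R^M$ into cubes $\sQ$ of diameter $r/2$. For $x\in\sQ$, we have $\mu(\sB_r(x))\geq\mu(\sQ)$. Hence, $\int e^{-|x'-x|/(2r)}\mu(\sB_r(x))^{-1}\dd\mu(x)\leq C$ for every $x'$.

The local size of the defect is measured by
\[
\epsilon(x,r)\triangleq\min\big\{1,(\delta_r(x)+\Av_r\delta_r(x))^{1/2}\big\}\quad(r\leq1),\qquad\te(x,r)\triangleq\sum_{i\geq0}q^{-i/4}\epsilon(x,q^ir),
\]
where $\epsilon(x,r)\triangleq1$ for $r>1$. Let $\|f\|_*^2\triangleq\int_0^1\!\int f(x,r)^2\dd\mu(x)\dd r/r$. By Lemma~\ref{lem:blahut} and \eqref{eq:average},
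\begin{equation}\label{eq:epsbound}
\int\epsilon(x,r)^2\dd\mu(x)\leq C\Delta(r)\qquad(r\leq1).
\end{equation}
Since $\|\epsilon(\cdot,q^i\cdot)\|_*^2\leq\|\epsilon\|_*^2+i\log q$, a finite total defect implies $\|\epsilon\|_*\leq\|\te\|_*<\infty$.

Fix a smooth probability density $\beta$ supported in $\sB_1$, and put
\[
\bar v(x,r)\triangleq\int\beta(w)v_r(x+rw)\dd w,\qquad N(x,r)\triangleq\int\beta(w)\nabla a_r(x+rw)\dd w.
\]
Let $P(x,r)$ be the spectral projection of the symmetric matrix $N(x,r)$ associated with the eigenvalues larger than $1/2$.

\begin{definition}
The pair $(x,r)$ is \emph{$K$-regular} if $\mu(\sB_{\lambda r}(x))\leq K\lambda^{M+1}\mu(\sB_r(x))$ for all $\lambda\geq1$.
\end{definition}

To \emph{normalize at $(x,r)$} means to move $x$ to $0$, rescale $r$ to $1$, and multiply $\mu$ and the densities $p_\rho$ by a constant such that $\mu(\sB_1)=1$. The values of $v$, $\psi$, $\delta$, $\epsilon$, $N$, and $P$ are carried along unchanged.

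\begin{lemma}\label{lem:local}
Let $(x,r)$ be $K$-regular, and write $\epsilon$, $\te$, $\bar v$, and $P$ for the values at $(x,r)$. After normalizing at $(x,r)$, the following hold with $C=C(M,K)$.
\begin{enumerate}
\item $\int|P^\perp x'|e^{-0.4|x'|^2}\dd\mu(x')\leq C\epsilon$ and $\int_{\sB_1}|P^\perp x'|^2\dd\mu(x')\leq C\epsilon^2$.
\item $|v_1(y)|\leq C(1+|y|)$ for all $y$, and $\E[e^{|\rz|}|P(v_1(\rz)-\bar v)|]\leq C\epsilon$.
\item If $(x'',r'')$ is $K$-regular, $1/q\leq r''\leq q$, and $|x''|\leq\min\{1,r''\}$, then $\|P(x'',r'')-P\|\leq C(\epsilon+\epsilon(x'',r''))$.
\item If $(0,q^i)$ is $K$-regular for all $i\geq0$, then $\E[e^{|\rz|}|Pv_1(\rz)|]\leq C\te$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

\subsection{The Doubling Property}

Lemma~\ref{lem:local} assumes regularity. We show next that regularity is inherited by finer scales as long as the defect is small.

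\begin{lemma}\label{lem:blowup}
Let $K\geq q^{M+1}$.
\begin{enumerate}
\item If the pairs $(x_n,r_n)$ are $K$-regular and $\epsilon(x_n,r_n)\to0$, then there are a subsequence and an integer $m\in\{0,\dots,M\}$ such that $\mu(\sB_{\lambda r_n}(x_n))/\mu(\sB_{r_n}(x_n))\to\lambda^m$ for every $\lambda>0$.
\item There is an $\eta>0$ such that, if $(x,r)$ is $K$-regular and $\epsilon(x,r)\leq\eta$, then $(x,r/q)$ is $K$-regular.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
1) Normalize at $(x_n,r_n)$. Along a subsequence, the normalized measures converge vaguely to a nonzero measure $\nu$ of polynomial growth, the projections converge to some $P$, and the vectors $\bar v$ converge. Let $\sL$ be the range of $P$, let $m=\dim\sL$, and put $u(y)=\int e^{-|y-x'|^2/2}\dd\nu(x')$. By the uniform growth bound, the fields $v_1$ converge pointwise to $\nabla\log u$.

Part 1) of Lemma~\ref{lem:local} shows that $\nu$ is carried by $\sL$. Part 2) and Fatou's lemma show that $P\nabla\log u$ is constant. Hence, $\log u$ is affine on $\sL$, and since $u$ grows at most polynomially, $u$ is constant on $\sL$. Taking Fourier transforms on $\sL$ gives $\nu=c\Hm{m}|_{\sL}$. Spheres centered at $0$ are $\nu$-null, so the claim follows.

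2) By Part 1) and $q^{-m}>q^{-M-1}$, there is an $\eta$ for which the hypotheses imply $\mu(\sB_r(x))\leq q^{M+1}\mu(\sB_{r/q}(x))$. This is the required bound for $1\leq\lambda\leq q$. For $\lambda\geq q$, we obtain $\mu(\sB_{\lambda r/q}(x))\leq K(\lambda/q)^{M+1}\mu(\sB_r(x))\leq K\lambda^{M+1}\mu(\sB_{r/q}(x))$.
\end{IEEEproof}

\begin{lemma}\label{lem:doubling}
Suppose that the total defect is finite. For $\mu$-almost every $x$, there is a $K<\infty$ such that $(x,r)$ is $K$-regular for all $r>0$, and there is a sequence $r_i=q^{-i}r_0$ with $\sum_{i\geq0}\epsilon(x,r_i)^2<\infty$.
\end{lemma}
\begin{IEEEproof}
The sequence exists by $\|\epsilon\|_*<\infty$ and Fubini's theorem. For $i\in\mathbb{Z}$, put $\Theta_i=\mu(\sB_{r_i}(x))/r_i^{M+1}$. Then $\Theta_i\to0$ as $i\to-\infty$. Since $\liminf_{r\to0}\mu(\sB_r(x))/r^M>0$ for $\mu$-almost every $x$, we also have $\Theta_i\to\infty$ as $i\to\infty$. Hence, there are arbitrarily large $i$ with $\Theta_i\geq\Theta_j$ for all $j\leq i$. For such $i$, the pair $(x,r_i)$ is $q^{M+1}$-regular. As $\epsilon(x,r_i)\to0$, Lemma~\ref{lem:blowup} extends this to all sufficiently large $i$. Increasing $K$ accounts for the remaining radii.
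\end{IEEEproof}

\subsection{Proofs of Theorems~\ref{th:converse} and~\ref{th:gap}}\label{sec:proofconverse}

The last ingredient combines the local estimates over all finer scales.

\begin{lemma}\label{lem:alpha}
Suppose that the total defect is finite. Then there is a function $t(x,r)\geq\epsilon(x,r)$ with $\|t\|_*<\infty$ that has the following property. If all pairs with center $x$ are $K$-regular and $P(x,r)$ has rank $m\geq1$, where $r\leq1$, then $\alpha^m(x,r)\leq Ct(x,r)$. The constant $C$ depends on $K$ but not on $r$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:alpha}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:converse}]
Almost every $x$ satisfies the conclusions of Lemma~\ref{lem:doubling} and $\int_0^1t(x,r)^2\dd r/r<\infty$. Fix such a point. Projections of different ranks are at distance at least $1$. By Part 3) of Lemma~\ref{lem:local}, the rank of $P(x,r_i)$ therefore equals some $m=m(x)$ for all large $i$.

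Suppose that $m=0$. Part 1) of Lemma~\ref{lem:local} gives
\[
\mu(\sB_{r_{i+1}}(x))\geq\big(1-C\epsilon(x,r_i)^2\big)\mu(\sB_{r_i}(x))
\]
for all large $i$. Since $\sum_i\epsilon(x,r_i)^2<\infty$, the point $x$ is an atom.

Suppose that $m\geq1$, and let $r\in[r_{i+1},r_i]$ with $i$ large. If $P(x,r)$ has rank $m$, Lemma~\ref{lem:alpha} gives $\alpha^m(x,r)\leq Ct(x,r)$. Otherwise, $1\leq C(\epsilon(x,r)+\epsilon(x,r_i))$, and hence $\alpha^m(x,r)\leq1\leq2Ct(x,r)$. Thus, $x$ belongs to the Borel set $\sE_m$ of points that satisfy both conditions of Theorem~\ref{th:att}.

Consequently, $\mu$ is carried by its atoms and the sets $\sE_1,\dots,\sE_M$. Each $\mu|_{\sE_m}$ is $m$-rectifiable by Theorem~\ref{th:att}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:gap}]
Suppose that $\Delta(r_n)\to0$ for some sequence $r_n\to0$. By \eqref{eq:epsbound}, a subsequence satisfies $\epsilon(x,r_n)\to0$ almost everywhere. Choose such an $x$ that also satisfies the density bounds. All pairs with center $x$ are then $K$-regular for some $K$. By Lemma~\ref{lem:blowup}, there is an integer $m$ with $C^{-1}\lambda^d\leq\lambda^m\leq C\lambda^d$ for all $\lambda>0$. This forces $d=m$, a contradiction.

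If $\eh$ exists, then $d(r)\to d$, because $I$ is a concave function of $r^{-2}$. Hence, $F(r)\leq\eh-\frac d2\log(2\pi r^2)-c$ for small $r$. Since $F$ is nonincreasing, \eqref{eq:legendre} gives the second claim.
\end{IEEEproof}

\section{Conclusion}

We showed that the restriction to integer dimensions in \cite{KPRH} is not caused by the use of a pointwise density. An entropy obtained from any of the usual averages can be stable under conditioning and bi-Lipschitz mappings only for stratified random variables. Likewise, the Shannon lower bound can hold with a summable defect only for stratified sources. Up to closure in total variation, each of the two rate-distortion properties characterizes this class.

Our proof of Theorem~\ref{th:converse} uses the bilinear structure of the squared error in \eqref{eq:rectangle} and the finite ambient dimension in \eqref{eq:average} and Lemma~\ref{lem:doubling}. Extensions to other distortion measures, to Hilbert spaces, and to stationary processes remain open.

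\appendices

\section{Proof of Lemma~\ref{lem:tame}}\label{app:tame}

Put
\[
J_r(x,z)\triangleq r^{-m}\int\exp\Big(\frac{\langle z,x'-x\rangle}{r}-\frac{|x'-x|^2}{2r^2}\Big)\dd\mu(x').
\]
Then $I(r)+m\log r=-\E[\log J_r(\rx,\rz)]$, and \eqref{eq:dual} with $\nu=\mu$ gives $F(r)+m\log r\leq-\E[\log J_r(\rx,0)]$.

At almost every $x$, the measures $r^{-m}\mu(x+r\,\cdot)$ converge vaguely to $\theta(x)\Hm{m}$ on a tangent plane \cite[Th.~2.83]{AFP}. Let $P_x$ be the projection onto this plane. Together with the growth bound, we obtain $J_r(x,z)\to\theta(x)(2\pi)^{m/2}e^{|P_xz|^2/2}$. Moreover,
\[
e^{-|z|-1/2}r^{-m}\mu(\sB_r(x))\leq J_r(x,z)\leq Ce^{|z|^2/2},
\]
and the covering bound gives $\Pr\{\mu(\sB_r(\rx))\leq\lambda r^m\}\leq C\lambda$ for all $\lambda>0$. The logarithms are therefore uniformly integrable. This proves the integrability of $\log\theta$, the limit for $I$, and the upper bound for $F$.

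For the lower bound, fix $\eta>0$. Split the support into finitely many Borel sets $\sE_j$, $j\geq1$, each contained in a rotated graph of an $\eta$-Lipschitz map on $\R^m$, and a remainder $\sE_0$ of probability $p_0\leq\eta$. Projecting onto the base plane gives
\[
\int_{\sE_j}e^{-|x-\xi|^2/(2r^2)}\dd\Hm{m}(x)\leq\big(2\pi r^2(1+\eta^2)\big)^{m/2}.
\]
By \eqref{eq:dual}, as in the Shannon lower bound of \cite{KPRH}, it follows that $F(\rx_j,r)\geq\eh^m(\rx_j)-\frac m2\log(2\pi r^2(1+\eta^2))$. On the remainder, a constant $h$ and the growth bound give $F(\rx_0,r)\geq-m\log r+\log p_0-C$. Lemma~\ref{lem:mixture} now yields
\[
\liminf_{r\to0}\Big(F(r)+\frac m2\log(2\pi r^2)\Big)\geq-\int_{\R^M\setminus\sE_0}\log\theta\dd\mu-C\eta.
\]
Letting $\eta\to0$ completes the proof.

\section{Proof of Theorem~\ref{th:stable}}\label{app:stable}

In this appendix, constants depend only on $M$ and $G$.

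\subsection{A Local Dimension}

Stability with $\phi(x)=(x,0)$ gives, for each $\sA$ of positive probability, numbers $d_{\sA}\in[0,M]$ and $c_{\sA}$ such that
\begin{equation}\label{eq:HA}
|H_r(\rx_{\sA})+d_{\sA}\log r-c_{\sA}|\leq C\qquad\text{for all small }r.
\end{equation}
Let $\sQ_r(x)$ be the cube of the $r$-grid that contains $x$. Since $0\leq-p\log p\leq1/e$ on $[0,1]$,
\[
\Big|\mu(\sA)H_r(\rx_{\sA})+\int_{\sA}\log\mu(\sQ_r(x))\dd\mu(x)\Big|\leq1.
\]
Thus, $\sA\mapsto\mu(\sA)d_{\sA}$ is additive and bounded by $M\mu$. It therefore equals $\int_{\sA}\sigma\dd\mu$ for some Borel function $\sigma\colon\R^M\to[0,M]$.

Put $f_n(x)=\log\mu(\sQ_{2^{-n}}(x))+n\sigma(x)\log2$. We have shown that $\sup_n|\int_{\sA}f_n\dd\mu|<\infty$ for every $\sA$. By Nikodym's boundedness theorem, the $f_n$ are bounded in $L^1(\mu)$. Fatou's lemma gives $\liminf_n|f_n|<\infty$ almost everywhere, and so
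\begin{equation}\label{eq:upperdensity}
\limsup_{r\to0}\frac{\mu(\sB_r(x))}{r^{\sigma(x)}}>0\qquad\text{for $\mu$-almost every }x.
\end{equation}

\subsection{Comparison with the Decomposability Bundle}

We claim that $\sigma(x)\leq\dim\sV(x)$ almost everywhere. Let $\Pi(x)$ be the projection onto $\sV(x)^\perp$.

Property (V2) has the following consequence. Given a compact set $\sK$, an open set $\mathcal{U}\supseteq\sK$, and $\eta>0$, there are a compact $\sK'\subseteq\sK$ and a smooth $g\colon\R^M\to\R^M$ with compact support in $\mathcal{U}$ such that
\begin{equation}\label{eq:width}
\mu(\sK\setminus\sK')\leq\eta,\qquad|g|\leq\eta,\qquad\|\nabla g\|\leq3,\qquad\|\nabla g-\Pi\|\leq\eta\ \text{ on }\sK'.
\end{equation}
To construct them, split $\sK$ into finitely many sets on each of which $\sV(x)$ is very close to a fixed subspace. Apply (V2), with $\vartheta$ close to $\pi/2$, to the vectors $e_i$ of an orthonormal basis of its orthogonal complement, and form $\sum_if_ie_i$. Join these maps using cutoff functions with disjoint supports around the compact sets. The cutoffs affect the derivative arbitrarily little, because the bounds on $|f_i|$ can be chosen last.

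Suppose that the claim fails. Then there are an integer $k$, a number $b>0$, and a compact set $\sK_0$ of positive probability on which $\dim\sV=k$ and $\sigma\geq k+b$. Fix $\lambda\geq1$. We now use an alternating sum of the kind familiar from constructions of nondifferentiable Lipschitz functions.

Start with $f_0=0$. Given $f_{j-1}$ and $\sK_{j-1}$, apply \eqref{eq:width} with $\sK=\sK_{j-1}$, $\mathcal{U}=\{\|\nabla f_{j-1}\|<3\}$, and a number $\eta_j$. Call the results $\sK_j$ and $g_j$, and put $f_j=f_{j-1}+(-1)^{j+1}g_j$. Then choose $r_j\leq1/j$ so small that the first-order Taylor remainder of $f_j$ is at most $r_j/\lambda$ at distances up to $\sqrt Mr_j$. The numbers $\eta_j$ are chosen successively such that
\[
\sum_j\eta_j\leq\min\{1/\lambda,\mu(\sK_0)/2\},\qquad\sum_{i>j}\eta_i\leq r_j/\lambda.
\]
On $\sK_j$, the matrix $\nabla f_j$ is within $1/\lambda$ of $\Pi$ for odd $j$ and of $0$ for even $j$. Hence, the construction can be continued, and $\|\nabla f_j\|\leq6$ everywhere.

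The limit $f$ of the $f_j$ is Lipschitz, and $\sA=\bigcap_j\sK_j$ has positive probability. For $x,x'\in\sA$ with $|x'-x|\leq\sqrt Mr_j$, we have
\begin{equation}\label{eq:alternate}
\begin{aligned}
\lambda|f(x')-f(x)|&\leq Cr_j&&\text{for even }j,\\
\lambda|f(x')-f(x)-\Pi(x)(x'-x)|&\leq Cr_j&&\text{for odd }j.
\end{aligned}
\end{equation}

Consider the bi-Lipschitz embedding $\phi(x)=(x,\lambda f(x))$. For even $j$, \eqref{eq:alternate} gives
\[
H_{r_j}(\rx_{\sA})\leq H_{r_j}(\phi(\rx_{\sA}))\leq H_{r_j}(\rx_{\sA})+C.
\]
In particular, the $G$-entropy of $\phi(\rx_{\sA})$ must have dimension $d_{\sA}$.

For odd $j$, let $x,x'\in\sA$ have images in the same cube of side $r_j$. Then $|x'-x|\leq\sqrt Mr_j$ and $|\Pi(x)(x'-x)|\leq Cr_j/\lambda$. Therefore, the preimage of this cube in $\sA$ meets at most $C\lambda^k$ cubes of side $r_j/\lambda$. By \eqref{eq:HA} and $d_{\sA}\geq k+b$, we obtain for large odd $j$
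\[
H_{r_j}(\phi(\rx_{\sA}))\geq H_{r_j/\lambda}(\rx_{\sA})-k\log\lambda-C\geq H_{r_j}(\rx_{\sA})+b\log\lambda-C.
\]
The upper and lower limits of $G(\phi(\rx_{\sA}),r)+d_{\sA}\log r$ thus differ by at least $b\log\lambda-C$. For large $\lambda$, this contradicts stability and proves the claim.

\subsection{Rectifiability}

The remaining argument follows \cite{Bate20}. Let $\sE_k$ be the set of points at which $\dim\sV(x)=k$ and $\limsup_{r\to0}\mu(\sB_r(x))/r^k>0$. By \eqref{eq:upperdensity} and the claim, these sets carry $\mu$. The set $\sE_0$ consists of atoms.

Let $k\geq1$. The set $\sE_k$ has $\sigma$-finite $\Hm{k}$ measure \cite[Th.~6.9]{Mattila}. By Fubini's theorem, the orthogonal projection onto almost every $k$-plane is bijective on $\sV(x)$ for $\mu$-almost every $x\in\sE_k$. For such a plane, (V1) shows that every Lipschitz function on the plane is differentiable almost everywhere with respect to the projection of $\mu|_{\sE_k}$. By the theorem of De Philippis and Rindler, the projected measure is absolutely continuous.

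It follows that $\mu|_{\sE_k}\ll\Hm{k}$, which settles the case $k=M$. For $k<M$, the purely unrectifiable part of $\sE_k$ has a null projection onto almost every $k$-plane by the Besicovitch--Federer theorem \cite[Th.~18.1]{Mattila}. This part is therefore $\mu$-null, and $\mu|_{\sE_k}$ is $k$-rectifiable.

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

We omit the index $r=1$. By regularity and $\mu(\sB_1)=1$,
\begin{equation}\label{eq:pbounds}
e^{-(1+|y|)^2/2}\leq(2\pi)^{M/2}p(y)\leq\int e^{-|x'-y|^2/4}\dd\mu(x')\leq C(1+|y|)^{M+1}.
\end{equation}
Jensen's inequality gives $e^{|v(y)|^2/4}\leq\E[e^{|\rx-y|^2/4}\,|\,\ry=y]\leq C(1+|y|)^{M+1}e^{(1+|y|)^2/2}$. Hence,
\begin{equation}\label{eq:vbound}
|v(y)|\leq C(1+|y|).
\end{equation}
All claims are now trivial if $\epsilon=1$, so we assume $\epsilon<1$. Put $s(x')=(\delta(0)+\delta(x'))^{1/2}$. Then $\int e^{-|x'|/2}s(x')^2\dd\mu(x')\leq C\epsilon^2$.

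Let $\hat\psi=\min\{|\psi|,1\}$. We use \eqref{eq:rectangle} if all four terms on its right-hand side are smaller than $1$ in absolute value, and \eqref{eq:vbound} otherwise. In both cases,
\begin{equation}\label{eq:rect2}
|\langle x',v(y)-v(y')\rangle|\leq C(1+|x'|)(1+|y|+|y'|)\big(\hat\psi_{x'}(y)+\hat\psi_{x'}(y')+\hat\psi_0(y)+\hat\psi_0(y')\big).
\end{equation}

\emph{Proof of Parts 1) and 3):}
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:blahut},
\[
\int_{\sB_1}\hat\psi_{x'}\dd y\leq C\delta(x')^{1/2}e^{(1+|x'|)^2/4}.
\]
Integration by parts gives $(\Id-N)x'=\iint\nabla\beta(y)\beta(y')\langle x',v(y)-v(y')\rangle\dd y\dd y'$. Hence, by \eqref{eq:rect2},
\begin{equation}\label{eq:annihilate}
|(\Id-N)x'|\leq Ce^{0.3|x'|^2}s(x').
\end{equation}

Let $(x'',r'')$ be as in Part 3), which includes the pair $(0,1)$, and put $N''=N(x'',r'')$. Regularity of $(x'',r'')$ implies $\mu(\sB_{r''}(x''))\geq c$. For $y\in\sB_{r''}(x'')$, the conditional distribution of $\rx$ given $\ry_{r''}=y$ therefore has density at most $Ce^{-|x'-y|^2/(2q^2)}$ with respect to $\mu$. We write the covariance in \eqref{eq:tweedie} as $\E[\rx(\rx-a_{r''}(y))\tr\,|\,\ry_{r''}=y]$ and use $1/(2q^2)>0.41$. This gives
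\begin{equation}\label{eq:columns}
N''=\int x'h(x')\tr\dd\mu(x')\qquad\text{for a vector field $h$ with }|h(x')|\leq Ce^{-0.4|x'|^2}.
\end{equation}
Combining \eqref{eq:annihilate} and \eqref{eq:columns}, we obtain
\begin{equation}\label{eq:idempotent}
\|(\Id-N)N''\|\leq C\int e^{-0.1|x'|^2}s(x')\dd\mu(x')\leq C\epsilon.
\end{equation}

Taking $N''=N$ shows that every eigenvalue $\lambda$ of $N$ satisfies $|\lambda(1-\lambda)|\leq C\epsilon$. Thus, $\|N-P\|\leq C\epsilon$. With \eqref{eq:annihilate}, we get $|P^\perp x'|\leq Ce^{0.3|x'|^2}(s(x')+\epsilon)$, and Part 1) follows.

For Part 3), we may assume $\epsilon(x'',r'')<1$. Then \eqref{eq:idempotent} also holds with the two pairs exchanged. The claim follows from the symmetry of the matrices and the identity $N-N''=N(\Id-N'')-(\Id-N)N''$.

\emph{Proof of Part 2):}
By symmetry, \eqref{eq:columns} for $N$ gives $NP\xi=\int h(x')\langle x',P\xi\rangle\dd\mu(x')$ for every $\xi$. Choose $R=R(M,K)$ such that the region $|x'|\geq R$ contributes at most $|P\xi|/2$. We have $|P\xi|\leq|NP\xi|+C\epsilon|\xi|$ and $\langle x',P\xi\rangle=\langle x',\xi\rangle-\langle P^\perp x',\xi\rangle$. Part 1) therefore yields
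\begin{equation}\label{eq:span}
|P\xi|\leq C\int_{\sB_R}|\langle x',\xi\rangle|\dd\mu(x')+C\epsilon|\xi|.
\end{equation}
For $|x'|\leq R$, the integral $\int(1+|y|)^2e^{2|y|}\gamma_0(y)^2/\gamma_{x'}(y)\dd y$ is bounded. We average \eqref{eq:rect2} over $y'$ with density $\beta$ and apply the Cauchy--Schwarz inequality in $y$. This gives $\E[e^{|\rz|}|\langle x',v(\rz)-\bar v\rangle|]\leq Cs(x')$. Now use \eqref{eq:span} with $\xi=v(\rz)-\bar v$, together with \eqref{eq:vbound}.

\emph{Proof of Part 4):}
The density $p_q$ is the convolution of $p$ with the Gaussian density $\varphi$ of covariance $(q^2-1)\Id$. Hence,
\[
\frac{v_q(y)}{q}=\int v(y')\,\frac{p(y')\varphi(y-y')}{p_q(y)}\dd y'.
\]
For $|y|\leq q$, the fraction is a probability density in $y'$ that is bounded by $C\gamma_0(y')$, by \eqref{eq:pbounds} and $q^2-1<1$. Part 2) thus gives $|P(\bar v(0,q)/q-\bar v)|\leq C\epsilon$.

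The same argument applies at each scale $q^i$. Put $b_i=|P(0,q^i)\bar v(0,q^i)|$. By Part 3) and \eqref{eq:vbound},
\[
b_i\leq b_{i+1}/q+C\big(\epsilon(0,q^i)+\epsilon(0,q^{i+1})\big),\qquad b_i\leq C.
\]
Iteration gives $b_0\leq C\te$. Together with Part 2), this proves the claim.

\section{Proof of Lemma~\ref{lem:alpha}}\label{app:alpha}

For $0<\rho\leq1$, define
\[
t_\rho(x,r)^2\triangleq\te(x,r)^2+\Av_r\big[\te(\cdot,\rho r)^2\big](x),\qquad t\triangleq t_{1/2}+\int_0^{1/2}\rho^{-1/4}t_\rho\dd\rho.
\]
By \eqref{eq:average}, $\|t_\rho\|_*\leq C\|\te\|_*$ uniformly in $\rho$. Hence, $\|t\|_*<\infty$.

We normalize at $(x,r)$ and write $P$, $\epsilon$, $t_\rho$, and $t$ for the values at this pair. Let $\sL$ be the range of $P$.

\subsection{The Tangential Component of $v_\rho$}

We first show that
\begin{equation}\label{eq:Tbound}
S(\rho)\triangleq\int e^{-|y|}|Pv_\rho(y)|\,p_\rho(y)\dd y\leq C\rho^{-1/4}t_\rho\qquad(0<\rho\leq1).
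\end{equation}
For $x'$ in the support, put
\[
\zeta(x')=\Big(\frac{1+|x'|}{\rho}\Big)^{1/4}\big(\te(x',\rho)+\te(0,1)\big).
\]
Let $R$ be the smallest number of the form $q^i\rho$ that is at least $2(1+|x'|)$. By the definition of $\te$,
\begin{equation}\label{eq:chain}
\sum_{i\geq0:\,q^i\rho\leq R}\epsilon(x',q^i\rho)+\sum_{j\geq0:\,q^j\leq R}\epsilon(0,q^j)\leq C\zeta(x').
\end{equation}

For $R'\geq R$ and $\lambda\geq1$, we have $\sB_{R'/2}\subseteq\sB_{R'}(x')$ and $\sB_{\lambda R'}(x')\subseteq\sB_{3\lambda R'/2}$. Hence, $(x',R')$ is $K'$-regular with $K'=3^{M+1}K$. Suppose that $\zeta(x')\leq c_0$ for a sufficiently small constant $c_0$. By \eqref{eq:chain} and Lemma~\ref{lem:blowup}, all pairs $(x',q^i\rho)$ with $i\geq0$ are then $K'$-regular.

We can now apply Part 3) of Lemma~\ref{lem:local} along a chain of pairs. The chain leads from $(x',\rho)$ up to $(x',R)$, across to $(0,q^j)$ with $R/q<q^j\leq R$, and down to $(0,1)$. By \eqref{eq:chain}, we obtain $\|P(x',\rho)-P\|\leq C\zeta(x')$. Parts 2) and 4) at $(x',\rho)$ then give
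\[
\E\big[e^{|\rz|}|Pv_\rho(x'+\rho\rz)|\big]\leq C\zeta(x')\qquad\text{if }\zeta(x')\leq c_0.
\]

Write $S(\rho)=\int\E[e^{-|x'+\rho\rz|}|Pv_\rho(x'+\rho\rz)|]\dd\mu(x')$, and note that $e^{-|x'+\rho\rz|}\leq e^{-|x'|}e^{|\rz|}$. The points with $\zeta\leq c_0$ contribute at most $C\int e^{-|x'|}\zeta\dd\mu$. By the Cauchy--Schwarz inequality, the other points contribute at most
\[
C\Big(\int_{\zeta>c_0}e^{-|x'|}\dd\mu\Big)^{1/2}\Big(\int e^{-|y|}|v_\rho|^2p_\rho\dd y\Big)^{1/2}.
\]
The second factor is bounded, because $|v_\rho(y)|^2\leq\E[|\rz|^2\,|\,\ry_\rho=y]$ by \eqref{eq:tweedie}. Altogether, $S(\rho)^2\leq C\int e^{-|x'|}\zeta^2\dd\mu\leq C\rho^{-1/2}t_\rho^2$, which is \eqref{eq:Tbound}.

\subsection{Comparison with a Flat Measure}

Let $f$ be $1$-Lipschitz and supported in $\sB_1$. For $0\leq\rho\leq1/2$ and $w\in\sL^\perp$, put
\[
\chi_\rho(w)=(1-\rho^2)^{-(M-m)/2}\exp\Big(-\frac{|w|^2}{2(1-\rho^2)}\Big).
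\]
These functions satisfy $\E[\chi_\rho(w+\rho P^\perp\rz)]=\chi_0(w)$, and $\chi_\rho(P^\perp y)\leq Ce^{-|y|}$ if $|Py|\leq1$. Define
\[
J(\rho)\triangleq\int\E[f(Px'+\rho P\rz)]\,\chi_0(P^\perp x')\dd\mu(x')=\int f(Py)\chi_\rho(P^\perp y)p_\rho(y)\dd y,
\]
where the second expression is valid for $\rho>0$. We pass from $\int f\dd\mu$ to a flat measure in three steps.

First, $|f(x')-f(Px')\chi_0(P^\perp x')|\leq C|P^\perp x'|e^{-|x'|^2/2}$. This is clear for $|x'|\leq2$. For $|x'|>2$, the left-hand side vanishes unless $|Px'|\leq1\leq|P^\perp x'|$. By Part 1) of Lemma~\ref{lem:local},
\[
\Big|\int f\dd\mu-J(0)\Big|\leq C\epsilon.
\]

Second, let $\nabla_{\sL}f$ be the gradient of $f|_{\sL}$. We differentiate the first expression for $J$ and use the independence of $P\rz$ and $P^\perp\rz$ and then \eqref{eq:tweedie}. This gives
\[
J'(\rho)=-\int\chi_\rho(P^\perp y)\,\langle\nabla_{\sL}f(Py),Pv_\rho(y)\rangle\,p_\rho(y)\dd y.
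\]
Hence, $|J(1/2)-J(0)|\leq C\int_0^{1/2}S(\rho)\dd\rho$.

Third, $J(1/2)=\int_{\sL}fg\dd\Hm{m}$ with $g(u)=\int_{\sL^\perp}\chi_{1/2}(w)p_{1/2}(u+w)\dd w$. By \eqref{eq:tweedie}, we have $\int_{\sL\cap\sB_1}|\nabla g|\dd\Hm{m}\leq CS(1/2)$. Let $\bar g$ be the mean of $g$ over $\sL\cap\sB_1$, which does not depend on $f$. The Poincar\'e inequality gives
\[
\Big|J(1/2)-\bar g\int_{\sL}f\dd\Hm{m}\Big|\leq CS(1/2).
\]
Adding the three estimates and using \eqref{eq:Tbound} yields $\alpha^m\leq Ct$.

\section{Proof of Theorem~\ref{th:dense}}\label{app:dense}

We call a source \emph{good} if there is a number $\bar m$ such that
\begin{equation}\label{eq:good}
\sup_{r\leq1}\big(I(r)+\bar m\log r\big)<\infty,\qquad\int_0^1\Big(I(r)+\frac{\bar m}{2}-F(r)\Big)_+\frac{\mathrm{d}r}{r}<\infty.
\end{equation}
A good source has finite total defect. This follows from \eqref{eq:defect} and the identity
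\[
\int_\rho^1(d(r)-\bar m)\,\frac{\mathrm{d}r}{r}=I(\rho)+\bar m\log\rho-I(1).
\]
Point masses are good. Goodness is preserved by similarities and, by Lemma~\ref{lem:mixture}, by finite mixtures of sources on disjoint compact sets.

The main task is to construct a good source near a Lipschitz graph. Let $1\leq m\leq M$, and let $A\colon\R^m\to\R^{M-m}$ be $\ell$-Lipschitz and zero outside $\sB_2$. Constants depend only on $M$, and $\ell$ is sufficiently small in terms of $M$.

A Lipschitz graph deviates from flatness in a square summable way \cite{Dor85}, so all our errors must be quadratic in this deviation. We achieve this by moving approximating surfaces in the normal direction, as in the Reifenberg parametrizations of \cite{DT12}.

\subsection{Smooth Approximations}

Let $\beta$ be a smooth, even probability density supported in the unit ball of $\R^m$. Put $\beta_s(u)=s^{-m}\beta(u/s)$ and $\hat A_s=(1-s^2)A*\beta_s$ for $0<s\leq1$. For a family of functions $f_s$, write
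\[
[f]_\lambda(u,s)\triangleq\sum_{k=0}^3s^k\sup_{|u'-u|\leq\lambda s}|\nabla^kf_s(u')|.
\]
The function $b=[\partial_s\hat A]_6$ satisfies
\[
b\leq C\ell,\qquad\int_0^1\!\!\int b^2\dd u\,\frac{\mathrm{d}s}{s}\leq C\ell^2.
\]
Indeed, for every $k$, the function $s^k\nabla^k\partial_s(A*\beta_s)$ is the convolution of $\nabla A$ with a dilate of a fixed smooth, compactly supported kernel of mean zero. Sobolev's inequality bounds the suprema by local $L^2$ averages of finitely many such terms, and Plancherel's theorem applies. The derivative of the factor $1-s^2$ adds a term $O(\ell s)$ on a bounded set.

The set $\sG=\{u:\int_0^1b(u,s)^2\dd s/s\leq\ell\}$ is closed, and its complement has measure at most $C\ell$. Let $\varrho=\dist(\cdot,\sG)$. Choose a continuous $h\colon\R\to[0,1]$ that equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$, and put $\theta_s=h(\varrho/s)*\beta_s$. Then $\theta_s=1$ where $\varrho\leq s$, $\theta_s=0$ where $\varrho\geq4s$, and $|\nabla^k\theta_s|\leq Cs^{-k}$ for $k\leq3$. Define
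\[
A_r\triangleq-\int_r^1\theta_s\,\partial_s\hat A_s\dd s\qquad(0\leq r\leq1).
\]
We have $A_1=0$, and $A_0=A$ on $\sG$. Moreover, $A_r$ is $C\ell$-Lipschitz: in $\nabla A_r(u)$, the scales $s>\varrho(u)$ telescope, and the scales between $\varrho(u)/4$ and $\varrho(u)$ contribute $O(\ell)$.

If $u^*\in\sG$ is a point nearest to $u$, then $[\theta\,\partial_s\hat A]_1(u,s)\leq Cb(u^*,s)$ for all $s$. Therefore,
\[
\kappa(u,r)\triangleq\sup_{|u'-u|\leq r}\big(|\partial_rA_r|+r|\nabla\partial_rA_r|+r|\nabla^2A_r|+r^2|\nabla^3A_r|\big)(u')\leq Cb(u^*,r)+C\int_r^1\frac rs\,b(u^*,s)\,\frac{\mathrm{d}s}{s}.
\]
By Young's inequality, for \emph{every} $u$,
\begin{equation}\label{eq:kappa}
\kappa(u,r)\leq C\ell,\qquad\int_0^1\kappa(u,r)^2\,\frac{\mathrm{d}r}{r}\leq C\ell.
\end{equation}
Furthermore, $\kappa$ vanishes for $u$ outside a bounded set.

\subsection{A Parametrization with Quadratic Distortion}

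Let $\Gamma_r(u)=(u,A_r(u))$. Let $V_r(u)$ be the component of $(0,\partial_rA_r(u))$ that is normal to the graph of $A_r$, and let $W_r$ consist of the first $m$ coordinates of $V_r$. Define diffeomorphisms $\tau_r$ of $\R^m$ by $\partial_r\tau_r=W_r\circ\tau_r$ and $\tau_1(u)=u$. Then $\phi_r\triangleq\Gamma_r\circ\tau_r$ satisfies $\partial_r\phi_r=V_r\circ\tau_r$. We have $|V_r|\leq\kappa$ and $|\nabla V_r|\leq C\kappa/r$.

Because $V_r$ is normal, the metric $g_r\triangleq\nabla\phi_r\tr\nabla\phi_r$ evolves according to
\begin{equation}\label{eq:metric}
\partial_rg_r=\nabla\tau_r\tr(k_r\circ\tau_r)\nabla\tau_r,\qquad(k_r)_{ij}=-2\langle V_r,\partial_i\partial_j\Gamma_r\rangle,\qquad r|k_r|+r^2|\nabla k_r|\leq C\kappa^2.
\end{equation}
Also, $\nabla\tau_r\tr\nabla\tau_r\leq g_r\leq(1+C\ell^2)\nabla\tau_r\tr\nabla\tau_r$ and $g_1=\Id$. By Gr\"onwall's inequality and \eqref{eq:kappa}, we get $\|g_r-\Id\|\leq C\ell$. The maps $\tau_r$ and $\phi_r$ are thus $(1+C\ell)$-bi-Lipschitz. So are their uniform limits $\tau_0$ and $\phi\triangleq\Gamma_0\circ\tau_0$, and $|\tau_r-\tau_0|\leq C\ell r$.

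For fixed $u$, write $\kappa_s=\kappa(\tau_0(u),s)$, and define
\[
e^0_r(u)=\kappa_r^2+\int_0^1\min\Big\{\frac sr,\frac rs\Big\}^{1/2}\kappa_s^2\,\frac{\mathrm{d}s}{s},\qquad e^1_r(u)=\int\frac{e^0_r(u+rw)}{(1+|w|)^{m+1}}\dd w,\qquad e_r=e^0_r+e^1_r.
\]
By \eqref{eq:kappa}, with $\|\cdot\|_1$ the norm of $L^1(\R^m)$,
\begin{equation}\label{eq:esum}
e_r\leq C\ell,\qquad\int_0^1\|e_r\|_1\,\frac{\mathrm{d}r}{r}<\infty.
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let $T=\nabla\phi_r(u)$ and $\Xi=(\phi(u+rw)-\phi(u))/r-Tw$. Then
\[
|\Xi|^2+|T\tr\Xi|+\|g_r(u+rw)-g_r(u)\|\leq C(1+|w|)^{m+5}\big(e_r(u)+e_r(u+rw)\big).
\]
\end{lemma}
\begin{IEEEproof}
We first estimate the derivatives of $\phi_r$. Let $|u'-u|\leq r/2$ and $s\geq r$, so that $|\tau_s(u')-\tau_0(u)|\leq s$. At $u'$, the normal part of $\nabla^2\phi_s$ is at most $C\kappa_s/s$. The tangential part is at most $C|\nabla g_s|$ by the formula for the Christoffel symbols. Since $|\nabla^2\tau_s|\leq|\nabla^2\phi_s|$, differentiating \eqref{eq:metric} gives
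\[
|\partial_s\nabla g_s|\leq C\kappa_s^2/s^2+C(\kappa_s^2/s)|\nabla g_s|.
\]
By Gr\"onwall's inequality, $Y\triangleq r|\nabla g_r|+r^2|\nabla^2\phi_r|^2$ satisfies $Y(u')\leq Ce^0_r(u)$. Averaging this bound over the admissible $u$ shows that, for all $u$ and $w$,
\begin{equation}\label{eq:Y}
Y(u+rw)\leq C(1+|w|)^{m+1}e^1_r(u).
\end{equation}

Next, consider the tail $n(u)\triangleq(\phi(u)-\phi_r(u))/r=-r^{-1}\int_0^rV_s(\tau_s(u))\dd s$. Clearly, $|n(u)|^2\leq Ce^0_r(u)$. We have $\nabla\phi_s\tr(V_s\circ\tau_s)=0$ and $|\nabla\phi_r-\nabla\phi_s|\leq C\int_s^r\kappa_{s'}\dd s'/s'$ at $u$. Hence,
\[
|\nabla\phi_r(u)\tr n(u)|\leq C\int_0^r\frac sr\int_s^r(\kappa_s^2+\kappa_{s'}^2)\,\frac{\mathrm{d}s'}{s'}\frac{\mathrm{d}s}{s}\leq Ce^0_r(u).
\]

Finally,
\[
\Xi=\int_0^1(1-\lambda)\,r\nabla^2\phi_r(u+\lambda rw)[w,w]\dd\lambda+n(u+rw)-n(u).
\]
The bounds on $|\Xi|^2$ and on the metric follow from \eqref{eq:Y}. To bound $T\tr\Xi$, we replace $T$ in each term by $\nabla\phi_r$ at the point where that term is evaluated. The resulting tangential parts have just been estimated. The replacement error is a product of two factors, whose squares are bounded by \eqref{eq:Y} and by $|n|^2\leq Ce^0_r$.
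\end{IEEEproof}

\subsection{The Parametrized Source Is Good}

Let $\ru$ be uniformly distributed on a ball $\sQ\subseteq\R^m$ of radius between $1/2$ and $1$, with volume $|\sQ|$. Let $\rx=\phi(\ru)$, and put
\[
\Lambda(r)\triangleq\log|\sQ|+\tfrac12\E[\log\det g_r(\ru)]-\tfrac m2\log(2\pi r^2).
\]
We will prove that
\begin{equation}\label{eq:twobounds}
I(r)\leq\Lambda(r)-\frac m2+C\big(\sqrt r+\|e_r\|_1\big),\qquad F(r)\geq\Lambda(r)-C\|e_r\|_1.
\end{equation}
By \eqref{eq:esum}, this implies \eqref{eq:good} with $\bar m=m$.

\emph{Upper bound on $I$:}
Let $f$ be the probability density on $\R^m$ proportional to $e^{-\dist(u,\sQ)/\sqrt r}$. Its normalizing constant is $|\sQ|+O(\sqrt r)$. In the definition of mutual information, we replace the output distribution by the one induced by $f$. With $T$ and $\Xi$ evaluated at $\ru$, this gives
\[
I(r)\leq-\E\Big[\log\int r^mf(\ru+rw)\exp\Big(\langle\rz,Tw+\Xi\rangle-\frac{|Tw+\Xi|^2}{2}\Big)\dd w\Big].
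\]
Decompose $\rz=\rz_\parallel+\rz_\perp$ along the range of $T$. Given $(\ru,\rz)$, let $\rw$ have density proportional to $e^{-|\rz_\parallel-Tw|^2/2}$. Jensen's inequality with respect to $\rw$ yields
\[
I(r)\leq\Lambda(r)-\frac m2+C\sqrt r+\E\Big[\frac{|\Xi|^2}{2}-\langle\rz_\parallel-T\rw,\Xi\rangle-\langle\rz_\perp,\Xi\rangle\Big].
\]
The last term has mean zero, because $\rz_\perp$ is centered and independent of $\rw$ given $\ru$. The middle term is at most $C|\rz_\parallel-T\rw|\,|T\tr\Xi|$ in absolute value. Given $\ru$, the density of $(\rz,\rw)$ is bounded by a fixed Gaussian function. By Lemma~\ref{lem:twopoint}, the expectation is therefore at most $C\|e_r\|_1$.

\emph{Lower bound on $F$:}
Put $\bar e(u)=\int e_r(u+rw)e^{-|w|}\dd w$. Then $\bar e\leq C\ell$, $\|\bar e\|_1\leq C\|e_r\|_1$, and $\bar e(u+rw)\geq e^{-|w|}\bar e(u)$. By \eqref{eq:dual}, it suffices to find a constant $C_2$ such that, for all $y\in\R^M$,
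\begin{equation}\label{eq:feasible}
\int\frac{\sqrt{\det g_r(u)}}{(2\pi r^2)^{m/2}}\,e^{-C_2\bar e(u)}\,e^{-|\phi(u)-y|^2/(2r^2)}\dd u\leq1.
\end{equation}

Let $u_1$ minimize $|\phi(u)-y|$. By averaging, there is a $u_0$ with $|u_0-u_1|\leq r$ and $e_r(u_0)\leq C\bar e(u_0)$. Take $T$ and $\Xi$ at $u_0$, and put
\[
\xi=\frac{y-\phi(u_0)}{r},\qquad\omega(w)=\frac{|Tw+\Xi-\xi|^2}{2},\qquad\omega_0(w)=\frac{|Tw-\xi_\parallel|^2}{2}.
\]
The choice of $u_0$ and the bi-Lipschitz bound give $\sqrt{2\omega}\geq\max\{|\xi|-2,\,|w|/2-|\xi|\}$. Hence, $e^{-\omega}\leq Ce^{-c(|w|^2+|\xi|^2)}$. Discarding the normal components gives $\omega\geq\omega_0-C(|w|+|\xi|)|T\tr\Xi|$.

Consider the measure
\[
\mathrm{d}\nu(w)=(2\pi)^{-m/2}\sqrt{\det g_r(u_0+rw)}\,e^{-\omega(w)}\dd w.
\]
To bound its mass, first replace $g_r(u_0+rw)$ by $g_r(u_0)$, and then use $e^{-\omega}\leq e^{-\omega_0}+(\omega_0-\omega)_+e^{-\omega}$. The main term integrates to $1$. By Lemma~\ref{lem:twopoint} and the Gaussian bound on $e^{-\omega}$, we obtain $\nu(\R^m)\leq1+C_1\bar e(u_0)$.

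If $\nu(\R^m)\leq1$, then \eqref{eq:feasible} holds. Otherwise, the Gaussian bound gives $\nu(\sB_R)\geq1/2$ for some $R=R(M)$. Choose $C_2=4C_1e^R$. The left-hand side of \eqref{eq:feasible} is then at most
\[
1+C_1\bar e(u_0)-\tfrac12\big(1-e^{-4C_1\bar e(u_0)}\big).
\]
This is at most $1$, because $4C_1\bar e\leq1$ for small $\ell$. The proof of \eqref{eq:twobounds} is complete.

\subsection{Approximation of a Stratified Distribution}

Let $\mu$ be stratified. Rectifiable sets are covered, up to null sets, by countably many $C^1$ manifolds. By the differentiation theorem for measures, $\mu$-almost every $x$ therefore lies on a $C^1$ manifold $\mathcal{S}$ of some dimension $m$ such that, for some $\theta>0$,
\[
\big|\mu-\theta\Hm{m}|_{\mathcal{S}}\big|\big(\overline{\sB_\rho(x)}\big)=o(\rho^m)\qquad(\rho\to0).
\]

Fix $\ell$. We claim that, for small $\rho$, the distribution $\mu$ conditioned on $\overline{\sB_\rho(x)}$ is within $C\ell$ in total variation of a good distribution carried by this ball. For $m=0$, take the point mass at $x$.

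For $m\geq1$, rotate and rescale the ball to the unit ball. There, $\mathcal{S}$ coincides with the graph of a map $A$ as above. Let $\sQ$ be centered at $0$ with radius $1-C\ell$, so that $\phi(\sQ)$ lies in the unit ball. The map $\tau_0$ is $(1+C\ell)$-bi-Lipschitz and within $C\ell$ of the identity, and $A_0=A$ outside a set of measure $C\ell$. Hence, the distribution of $\phi(\ru)$ is within $C\ell$ of the normalized Hausdorff measure on $\mathcal{S}\cap\sB_1$. This proves the claim.

By the Vitali covering theorem for Radon measures \cite[Th.~2.8]{Mattila}, finitely many disjoint closed balls of this kind carry probability at least $1-\ell$. The corresponding mixture of good distributions is good and lies within $C\ell$ of $\mu$. Letting $\ell\to0$ proves the theorem.

\begin{thebibliography}{99}

\bibitem{LZ94} T.~Linder and R.~Zamir, ``On the asymptotic tightness of the Shannon lower bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6, 1994.

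\bibitem{Koch16} T.~Koch, ``The Shannon lower bound is asymptotically tight,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016.

\bibitem{KPRH} G.~Koliander, G.~Pichler, E.~Riegler, and F.~Hlawatsch, ``Entropy and source coding for integer-dimensional singular random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~11, 2016, arXiv:1505.03337.

\bibitem{Vig23} J.~P. Vigneaux, ``Typicality for stratified measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023, arXiv:2212.10809.

\bibitem{Preiss87} D.~Preiss, ``Geometry of measures in $\R^n$: Distribution, rectifiability, and densities,'' \emph{Ann. of Math.}, vol.~125, 1987.

\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge Univ. Press, 1995.

\bibitem{Renyi59} A.~R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~10, 1959.

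\bibitem{PR71} E.~C. Posner and E.~R. Rodemich, ``Epsilon entropy and data compression,'' \emph{Ann. Math. Statist.}, vol.~42, 1971.

\bibitem{Poe04} K.~P\"otzelberger, ``The quantization error of self-similar distributions,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~137, 2004.

\bibitem{KD94} T.~Kawabata and A.~Dembo, ``The rate-distortion dimension of sets and measures,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~5, 1994.

\bibitem{GS07} A.~Guionnet and D.~Shlyakhtenko, ``On classical analogues of free entropy dimension,'' \emph{J. Funct. Anal.}, vol.~251, 2007.

\bibitem{WV11} Y.~Wu and S.~Verd\'u, ``MMSE dimension,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{RKB23} E.~Riegler, G.~Koliander, and H.~B\"olcskei, ``Lossy compression of general random variables,'' \emph{Inf. Inference}, vol.~12, 2023, arXiv:2111.12312.

\bibitem{Aydin25} A.~D. Aydin, ``Asymptotics of the quantization problem on metric measure spaces,'' arXiv:2503.18779, 2025.

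\bibitem{Tolsa09} X.~Tolsa, ``Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality,'' \emph{Proc. London Math. Soc.}, vol.~98, 2009.

\bibitem{ATT} J.~Azzam, X.~Tolsa, and T.~Toro, ``Characterization of rectifiable measures in terms of $\alpha$-numbers,'' \emph{Trans. Amer. Math. Soc.}, vol.~373, 2020, arXiv:1808.07661.

\bibitem{AM16} G.~Alberti and A.~Marchese, ``On the differentiability of Lipschitz functions with respect to measures in the Euclidean space,'' \emph{Geom. Funct. Anal.}, vol.~26, 2016.

\bibitem{DPR} G.~De~Philippis and F.~Rindler, ``On the structure of $\mathscr{A}$-free measures and applications,'' \emph{Ann. of Math.}, vol.~184, 2016.

\bibitem{Bate20} D.~Bate, ``Purely unrectifiable metric spaces and perturbations of Lipschitz functions,'' \emph{Acta Math.}, vol.~224, 2020.

\bibitem{BW25} D.~Bate and J.~Weigt, ``Alberti representations and rectifiability of metric spaces,'' arXiv:2501.02948.

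\bibitem{Csiszar74} I.~Csisz\'ar, ``On an extremum problem of information theory,'' \emph{Studia Sci. Math. Hungar.}, vol.~9, 1974.

\bibitem{GSV05} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

\bibitem{HN71} C.~Hatsell and L.~Nolte, ``Some geometric properties of the likelihood ratio,'' \emph{IEEE Trans. Inf. Theory}, vol.~17, no.~5, 1971.

\bibitem{Blahut72} R.~E. Blahut, ``Computation of channel capacity and rate-distortion functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~4, 1972.

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford Univ. Press, 2000.

\bibitem{Dor85} J.~R. Dorronsoro, ``A characterization of potential spaces,'' \emph{Proc. Amer. Math. Soc.}, vol.~95, 1985.

\bibitem{DT12} G.~David and T.~Toro, ``Reifenberg parameterizations for sets with holes,'' \emph{Mem. Amer. Math. Soc.}, vol.~215, 2012.

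\end{thebibliography}

\end{document}
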